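# Egorov's theorem beyond the Ehrenfest time for almost every $h$-pseudodifferential system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a confining matrix-valued semiclassical Hamiltonian whose principal symbol has eigenvalues of constant multiplicity. We add a small smooth random perturbation that depends neither on $h$ nor on time. For Schrödinger operators the perturbation can be a scalar potential. We prove that, almost surely, a Heisenberg observable and the quantization of its classical evolution have asymptotically the same Wick symbol in $L^1_{\rm loc}$. The convergence is uniform for $|t|\le K\log(1/h)$, for **every** $K$. No assumption is made on the classical flow, which may be regular, chaotic or mixed.

## 1. Introduction

The correspondence principle predicts that a quantum system follows classical mechanics when $h$ is small. It can be tested on coherent states or on observables. For a scalar Hamiltonian $H$ with flow $\phi^t$, Egorov's theorem gives
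$$e^{itH^w/h}q^we^{-itH^w/h}=(q\circ\phi^t)^w+O(he^{C|t|}).$$
Such estimates are informative up to the Ehrenfest time $c\log(1/h)$, where $c$ is fixed by the instability of the flow. See [BGP, BR] for observables and [CR, HJ] for coherent states. For systems with non-crossing eigenvalues, Bolte and Glaser [BG1] treated bounded times. Assal [As] reached $|t|\le\frac{1-\varepsilon}{4\Gamma}\log(1/h)$, where $\Gamma$ bounds the Hessians of the eigenvalues.

After the Ehrenfest time an unstable wave packet has macroscopic size and interferes with itself. It has long been argued that the correspondence survives in statistical form: a quantum expectation should equal the classical average over trajectories drawn from the initial Wigner function [BYZ]; see also [TH]. This is not a formal consequence of quantization. For quantum cat maps, along a sequence of values of $h$, every state revives at a time of order $\log(1/h)$, when the classical density is already equidistributed [BD].

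The rigorous results near or beyond this time that we know of rely on additional structure:

- one degree of freedom [DR];
- uniform hyperbolicity [An, F, Han];
- $h$-dependent perturbations of uniformly hyperbolic systems [ER, IV, Mo];
- coupling to an environment, described by a Lindblad equation [HRR, GZ].

We prove the statistical correspondence, up to every multiple of $\log(1/h)$, for almost every closed autonomous system in the classes described below. To our knowledge this is new even for the scalar operator $-\frac{h^2}2\Delta+V(x)$.

The main difficulty is that the randomness is frozen. A trajectory that never returns close to its past sees independent variables, as if it were coupled to an environment. Quantum returns, however, cannot be read from the flow after the Ehrenfest time. We therefore insert, at each time step, a conditional expectation over the variables that the particle is about to meet. The resulting evolution is dominated by a classical Markov chain. This bounds its distance from the true evolution by a *classical* return probability, with no expansion in paths.

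The second difficulty is the absence of dynamical hypotheses. A packet with a small Lyapunov exponent stays localized. For the other packets, Pesin theory makes returns rare.

Several ingredients come from earlier work. Stopping at the first return is the method of Kesten and Papanicolaou [KP] for classical random media, and quantum recollisions are central in [EY]. Regularization of the correspondence by noise is the idea of [HRR]. Our use of Lipschitz observables is close to [GP], and our notion of "almost every" follows [HSY].

Section 2 states the results. Section 3 treats scalar principal symbols and Section 4 the general case. The appendices contain the calculus estimates and two geometric arguments.

**Some notations.** We write $z=(x,\xi)$, $\ell=\log(1/h)$ and $\{A,B\}=\partial_\xi A\,\partial_xB-\partial_xA\,\partial_\xi B$. The Lebesgue measure of $S$ is $|S|$, and $\|f\|_{\rm Lip}=\|f\|_\infty+\operatorname{Lip}f$. Let $\varphi_z$ be the standard coherent state at $z$. Its Wigner function is $G_h(\cdot-z)$, where $G_h(w)=(\pi h)^{-n}e^{-|w|^2/h}$. The Wick symbol of an operator $A$ on $L^2(\mathbb R^n)\otimes\mathbb C^m$ is the matrix defined by
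$$\langle \mathrm{Wick}(A)(z)u,u'\rangle=\langle A(\varphi_z\otimes u),\varphi_z\otimes u'\rangle .$$
Thus $\mathrm{Wick}(f^w)=f*G_h$.

## 2. Assumptions and main results

Let $H=H_0+hH_1$ be an $m\times m$ symbol satisfying the following assumptions.

**(A0)** $H_0$ and $H_1$ are hermitian, all their derivatives are $O(\langle z\rangle^N)$ for a fixed $N$, and $H^w$ is essentially self-adjoint on the Schwartz space.

**(A1)** The distinct eigenvalues $\lambda_1<\dots<\lambda_l$ of $H_0$ have constant multiplicities. Their eigenprojectors are denoted by $P_\nu$.

**(A2)** $|\lambda_\nu(z)|\to\infty$ as $|z|\to\infty$, for each $\nu$.

We treat two kinds of perturbation together, using a projection $\pi:\mathbb R^{2n}\to\mathbb R^d$.

**(P)** $H_0$ is arbitrary, $d=2n$ and $\pi=\mathrm{id}$.

**(S)** $H_0=\frac12|\xi|^2I_m+V(x)$, $d=n$ and $\pi(x,\xi)=x$.

Let $b$ be the convolution of $(1-|y|)_+$ with an even mollifier supported in $(-1,1)$. Then $b$ is even, is supported in $(-2,2)$, and
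$$\int b=1,\qquad\sum_{j\in\mathbb Z}b(y-j)=1,\qquad\sum_{j\in\mathbb Z}j\,b(y-j)=y.\tag{2.1}$$
For $j\in\mathbb Z^d$ put $b_{k,j}(y)=\prod_ib(2^ky_i-j_i)$. Let the $\omega_{k,j}$ be independent, with a common density in $C_c^\infty((-1,1))$. Set
$$W_\omega=\sum_{k\ge k_0}e^{-k^2}\sum_{j\in\mathbb Z^d}\omega_{k,j}b_{k,j},\qquad H_\omega=H+(W_\omega\circ\pi)I_m .$$
Every derivative of $W_\omega$ is bounded, and is uniformly small when $k_0$ is large. For $q\in C_c^\infty(\mathbb R^{2n};M_m(\mathbb C))$ put $Q(t)=e^{itH_\omega^w/h}q^we^{-itH_\omega^w/h}$.

Given a scalar symbol $p$ with flow $\phi^t$ and a hermitian symbol $L$, define the classical evolution $f\mapsto f_t$ by
$$f_t=(T^t)^{-1}(f\circ\phi^t)T^t,\qquad \partial_tT^t=-i(L\circ\phi^t)T^t,\quad T^0=I_m.\tag{2.2}$$

### 2.1 Hamiltonian with scalar principal symbol

**Theorem 2.1.** *Assume (A0), (A2) and $H_0=\lambda I_m$, in either case (P) or (S). Let $q(t)=q_t$, with $p=\lambda+W_\omega\circ\pi$ and $L=H_1$. Almost surely, for every $K>0$, every $q$ and every compact set $\mathcal K\subset\mathbb R^{2n}$,*
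$$\lim_{h\to0}\ \sup_{|t|\le K\log(1/h)}\ \int_{\mathcal K}\big\|\mathrm{Wick}\big(Q(t)-q(t)^w\big)(z)\big\|\,dz=0.\tag{2.3}$$

### 2.2 General case

Let $q$ be block-diagonal, that is, $q=\sum_\nu P_\nu qP_\nu$. Its classical evolution is the one found in [BG1, As]. It is $q(t)=\sum_\nu(P_\nu qP_\nu)_t$, where the $\nu$-th term is given by (2.2) with
$$p_\nu=\lambda_\nu+W_\omega\circ\pi,\qquad L_\nu=\tfrac1{2i}P_\nu\{P_\nu,H_0\}P_\nu-i[P_\nu,\{p_\nu,P_\nu\}]+P_\nu H_1P_\nu .$$

**Theorem 2.2.** *Assume (A0)–(A2), in either case (P) or (S). Almost surely, (2.3) holds for every $K$, every block-diagonal $q$ and every compact $\mathcal K$.*

**Corollary 2.3.** *Almost surely, for all such $K$ and $q$, and all $f\in C_c^\infty(\mathbb R^{2n};M_m(\mathbb C))$,*
$$\sup_{|t|\le K\log(1/h)}\Big|(2\pi h)^n\operatorname{Tr}\big(Q(t)f^w\big)-\int\operatorname{tr}\big(q(t)f\big)\,dz\Big|\longrightarrow0 .$$

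**Remark 2.4.** (i) For $m=1$, (2.3) says that at each time $|t|\le K\ell$, and for most $z$,
$$\langle Q(t)\varphi_z,\varphi_z\rangle=\int q(\phi^tw)\,G_h(w-z)\,dw+o(1).$$
This is the statistical correspondence of the introduction, for individual pure states of minimal uncertainty.

(ii) The unperturbed Hamiltonian is arbitrary. In particular, the conclusion holds after an arbitrarily $C^\infty$-small change of any potential satisfying the assumptions.

(iii) We obtain no rate, and we do not claim convergence in operator norm. We do not know whether (2.3) can fail for an exceptional Hamiltonian on $\mathbb R^n$.

## 3. Hamiltonian with scalar principal symbol

### 3.1 Setting and uniform estimates

We first prove a localized statement. Let $B_R$ be the ball of radius $R$ in $\mathbb R^{2n}$. Let $\lambda$ be a real symbol with $|\lambda|\to\infty$; in case (S) we assume $\lambda=\pm(\frac12|\xi|^2+v_0(x))$. Fix $E_0$ and $R$ such that
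$$\Omega=\{|\lambda+W_\omega\circ\pi|<E_0\}\subset B_{R-1}\quad\text{for all }\omega .$$
Put $p=\chi_R\,(\lambda+W_\omega\circ\pi)$, where $\chi_R\in C_c^\infty(B_{2R})$ equals $1$ on $B_R$. Let $L=L^0+L^1\cdot\nabla(W_\omega\circ\pi)$, with fixed hermitian coefficients in $C_c^\infty(B_{2R})$.

We write $U(t)=e^{-it(p+hL)^w/h}$ and $z_s=\phi^sz$, and denote the Hamiltonian field of $p$ by $X$. The set $\Omega$ is invariant. By [As, Lemmas 3.4 and 3.5] there is $\Gamma\ge1$, independent of $\omega$, with
$$|\partial^\alpha\phi^s|+|\partial^\alpha T^s|\le C_\alpha e^{\Gamma|\alpha||s|},\qquad\alpha\ne0.\tag{3.1}$$

Let $f^{AW}$ be the anti-Wick quantization of $f$ (Appendix A). Fix a unit vector $u\in\mathbb C^m$ and set
$$\mathsf q_s(f)=\langle f^{AW}U(s)(\varphi_z\otimes u),U(s)(\varphi_z\otimes u)\rangle,\qquad\mathsf c_s(f)=\int\langle f_s(w)u,u\rangle G_h(w-z)\,dw .$$
For a hermitian $q\in C_c^\infty$ put $\Delta_z(t)=\mathsf q_t(q)-\mathsf c_t(q)$.

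**Proposition 3.1.** *Almost surely, for all $K,q,u$, we have $\sup_{|t|\le K\ell}\int_\Omega|\Delta_z(t)|\,dz\to0$.*

Since $|\Delta_z|\le2\|q\|_\infty$, it suffices to fix $q$, $u$ and an integer $K$. Changing the signs of $p$ and $L$ reduces us to $t\ge0$.

We use only one scale of the perturbation at each $h$:
$$\kappa_0=\frac1{100\Gamma(2K+1)},\qquad k=\big\lfloor\tfrac12\sqrt{\kappa_0\ell}\big\rfloor,\qquad r=2^{-k},\qquad a=e^{-k^2},\qquad M=a^{-1/10}.$$
Thus $a=h^{\kappa_0/4+o(1)}$, while $r=h^{o(1)}$ is smaller than every negative power of $\ell$. A *site* is an index $j\in\mathbb Z^d$, located at $rj$ and carrying the variable $\omega_j=\omega_{k,j}$. Put $D=10\sqrt d$.

Fix $c_1>0$ so small that the following hold for $0\le s\le c_1\ell$ and small $h$. Lemma A.1 applies with $\kappa=1/4$, we have $e^{2\Gamma s}/r\le M$, and
$$|\partial_z^\alpha\partial_\omega^\beta(\phi^s,T^s)|\le Ma^{|\beta|},\qquad1\le|\alpha|+|\beta|\le2.\tag{3.2}$$
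Here $\partial_\omega$ is a derivative in the variables $(\omega_j)$ along any vector of sup norm at most one. Gronwall's lemma gives (3.2), because the corresponding perturbation has $C^N$ norm $O(ar^{-N})$. In particular, changing these variables, or moving $z$ by $2a$, moves the trajectory by $o(r)$ during a time $c_1\ell$.

### 3.2 Propagation up to the local Ehrenfest time

Let $1/\varepsilon$ be an integer with $\varepsilon\le1/(8\Gamma)$, and let $\theta\in\varepsilon\mathbb N\cap[1/(4\Gamma),K]$. Put
$$s_0=\theta\ell,\qquad\mu=\frac1{2\theta+\varepsilon},\qquad\alpha=\frac{\mu\varepsilon}2,\qquad\kappa=\frac\alpha8,$$
so that $h^{1/2}e^{\mu s_0}=h^\alpha$. With $c_0$ from Lemma A.1, choose an integer $J'$ such that $\delta'=s_0/J'\le\min(c_0\kappa,\frac1{100\Gamma})\,\ell$. Define
$$F_\theta=\{z:\ \|d\phi^{\delta'}(z_{i\delta'})\|\le\tfrac12e^{\mu\delta'}\text{ for }0\le i<J'\}.$$

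**Lemma 3.2.** *The following hold uniformly in $\omega$ and $z\in F_\theta$.*

*(a) $\sup_{0\le t\le s_0}|\Delta_z(t)|\to0$.*

*(b) $|\mathsf q_{s_0}(f)-\mathsf c_{s_0}(f)|\le C\big(h^{\kappa_0}\|f\|_{\rm Lip}+h^{\alpha/4}\|f\|_\infty\big)$.*

*(c) Up to time $s_0$, trajectories starting within $h^{(1-\alpha)/2}$ of $z$ stay within $o(r)$ of that of $z$. Suppose we change variables $\omega_j$ whose bumps lie at distance at least $r$ from $\pi z_{[0,s_0]}$. Then these trajectories are unchanged, and $U(s_0)(\varphi_z\otimes u)$ changes by $O(h^{\alpha/8})$.*

*Proof.* Let $B^i$ be the closed ball of centre $z_{i\delta'}$ and radius $\rho_i=h^{(1-\alpha)/2}e^{\mu i\delta'}\le h^{\alpha/2}$. By (3.1), $\phi^{\delta'}$ is $e^{\mu\delta'}$-Lipschitz on $B^i$, so it maps $B^i$ into $B^{i+1}$.

The functions $g^i=\min(1,|\cdot-z_{i\delta'}|/\rho_i)$ satisfy $g^{i+1}\circ\phi^{\delta'}\le g^i$. Lemma A.1(i) gives
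$$\mathsf q_{(i+1)\delta'}(g^{i+1})\le\mathsf q_{i\delta'}(g^i)+Ch^{\alpha/2-\kappa}.$$
Also $\mathsf q_0(g^0)=O(h^{\alpha/2})$. Hence the quantum mass outside $B^i$ at time $i\delta'$ is $O(h^{\alpha/4})$. The classical mass outside $B^i$ is $O(h^\infty)$. Applying Lemma A.1(ii) at each step proves (c).

Fix $i_1\le J'$ and put $f^{i_1}=f$. For $i<i_1$, let $f^i$ be $(f^{i+1})_{\delta'}$ composed with the nearest-point projection onto $B^i$. Then $\|f^i\|_\infty\le\|f\|_\infty$ and
$$\|f^i\|_{\rm Lip}\le Ch^{-\kappa}e^{\mu(i_1-i)\delta'}\|f\|_{\rm Lip}.$$
Lemma A.1(i) and the mass bound give
$$|\mathsf q_{(i+1)\delta'}(f^{i+1})-\mathsf q_{i\delta'}(f^i)|\le Ch^{\alpha-2\kappa}e^{-\mu i\delta'}\|f\|_{\rm Lip}+Ch^{\alpha/4}\|f\|_\infty.\tag{3.3}$$
The corresponding classical difference is $O(h^\infty)\|f\|_\infty$.

For (a), take $i_1=\lfloor t/\delta'\rfloor$ and $f=q_{t-i_1\delta'}$, so that $\|f\|_{\rm Lip}\le Ch^{-\kappa}$. Use Lemma A.1(i) for the last partial step and sum (3.3) down to $i=0$. Conclude with $|\mathsf q_0(g)-\mathsf c_0(g)|\le Ch^{1/2}\operatorname{Lip}g$.

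For (b), take $i_1=J'$ and stop at an index $i$ with $i\delta'\in[\frac\ell{100\Gamma},\frac\ell{50\Gamma}]$. There $e^{-\mu i\delta'}\le h^{\kappa_0}$, and Lemma A.1(iii) applied to $f^i$ finishes the proof. $\square$

### 3.3 Propagation beyond the Ehrenfest time

Put $J=\lceil K/c_1\rceil$ and let $c_1\ell/J\le\delta\le c_1\ell$. Fix a set of $O(r^{-d})$ sites, called *active*, and freeze all other variables. In this subsection $\mathbb E$ integrates the active variables. Let $v>0$ and an integer $n_2\ge1$ be parameters.

A segment $z_{[0,\delta]}$ is *steerable* if $|X(z_\delta)|\ge v$ and there are $s_*\in[1,\delta-1]$ and a site $j_*$ such that:

- $z_{s_*}\in B_{R-1}$, $|\pi X(z_{s_*})|\ge v$ and $|\pi z_{s_*}-rj_*|_\infty\le r$;
- every site with $|j-j_*|_\infty\le7$ is active;
- $|\pi z_s-\pi z_{s_*}|>Dr$ whenever $s\in[0,\delta]$ and $|s-s_*|\ge30Dr/v$.

A site is *near* a segment if it lies within $(D+4)r$ of the segment's projection. Given two initial points, cut their trajectories over $[0,J\delta]$ into $2J$ segments of duration $\delta$. We consider two events.

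- $\mathsf B_1$: some segment is not steerable, or has more than $n_2$ active sites near it.
- $\mathsf B_2$: some active site is near two different segments.

**Proposition 3.3.** *Let $\psi$ be a unit vector, and let $\mathsf c(f)=\int\langle f(w)u(w),u(w)\rangle\,d\nu(w)$, where $\nu$ is a probability measure and $|u(w)|=1$. Assume that both are independent of the active variables and that, for some $c>0$,*
$$|\langle f^{AW}\psi,\psi\rangle-\mathsf c(f)|\le C\big(h^{\kappa_0}\|f\|_{\rm Lip}+h^{c}\|f\|_\infty\big).\tag{3.4}$$
*Draw the two initial points from $\nu\otimes\nu$, and put $\beta=\mathbb P(\mathsf B_1)+n_2\mathbb P(\mathsf B_2)$. Then*
$$\mathbb E\big|\langle q^{AW}U(J\delta)\psi,U(J\delta)\psi\rangle-\mathsf c(q_{J\delta})\big|^2\le C_0\beta^{1/2}+o(1).$$
*The constant $C_0$ depends only on $J$ and $\|q\|_\infty$. The term $o(1)$ is uniform in the active set, the frozen variables and $\delta$.*

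*Proof.* We may assume $\beta\le1$. To compute second moments we use two copies of the system with the same $\omega$. Phase space points are then $Z=(z',z'')$, and $U$, $f_\delta$, $\mathcal B$, $\Pi$ denote the two-copy objects (see Appendix A).

Call $f(Z)$ *admissible* if it is independent of the active variables, $\|f\|_\infty=O(1)$ and $\operatorname{Lip}f=O(a^{-2})$. Below, $c>0$ may change from line to line. Applying (3.4) in each variable gives, for admissible $f$,
$$\langle f^{AW}\psi\otimes\psi,\psi\otimes\psi\rangle=(\mathsf c\otimes\mathsf c)(f)+O(h^c).\tag{3.5}$$

**Step 1. A Markov operator.** Let $N_i(z)$ be the set of active sites within $(D+i)r$ of the projected segment from $z$, computed with the active variables set to zero. Put $N_i(Z)=N_i(z')\cup N_i(z'')$. By (3.2), the segment from $z$ and its transport matrix depend only on the active variables in $N_2(z)$.

Let $\mathcal G$ be the set of $Z$ for which, for at least one value of the active variables, the following holds: both segments are steerable, each has at most $n_2$ active sites near it, and no active site is near both. Put
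$$\chi=(1-\operatorname{dist}(\cdot,\mathcal G)/a)_+,\qquad\mathcal Mf=\chi^2\,\mathbb Ef_\delta .$$
On $\operatorname{supp}\chi$ the sets $N_3(z')$ and $N_3(z'')$ are disjoint, and each has at most $n_2$ elements.

We claim that $\mathcal M$ preserves admissibility. By approximation we may take $f$ smooth. Let $Z_0\in\mathcal G$, and let $e$ be a unit vector in one of the two factors. Lemma B.1 provides a direction $\mathbf u$ in at most $15^d$ active variables, with $|\mathbf u|\le CM/a$, such that
$$|(\partial_e-\partial_{\mathbf u})\phi^\delta|\le C$$
at $Z_0$, for one value of the active variables. The direction $\mathbf u$ does not affect the other factor. By (3.2) the left side changes by $O(M^2a)$ when $Z$ moves by $2a$ and the active variables change arbitrarily. Write
$$\partial_e\mathbb Ef_\delta=\mathbb E(\partial_e-\partial_{\mathbf u})f_\delta+\mathbb E\,\partial_{\mathbf u}f_\delta .$$
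The first term is at most $C\operatorname{Lip}f+CM^2\|f\|_\infty$. Integration by parts against the density bounds the second by $CMa^{-1}\|f\|_\infty$. Hence
$$\|\mathcal Mf\|_\infty\le\|f\|_\infty,\qquad\operatorname{Lip}\mathcal Mf\le C\operatorname{Lip}f+a^{-2}\|f\|_\infty ,$$
which proves the claim. We shall apply $\mathcal M$ at most $J$ times.

**Step 2. Classical coupling.** Let $Z^0,\dots,Z^J$ be the chain started from $\nu\otimes\nu$ in which each of the $2J$ segments uses an independent copy of the active variables. On $\operatorname{supp}\chi$ the two particles read disjoint variables. So $\mathcal M$ is the transition operator of this chain, including the transport matrices, weighted by $\chi^2$.

Generate the true segments one at a time. As long as the sets $N_3$ of their starting points are pairwise disjoint, each segment reads variables not read before. We can therefore couple the chain to the true trajectories so that they agree up to and including the first starting point at which disjointness fails. Such a failure implies $\mathsf B_2$. Outside $\mathsf B_1\cup\mathsf B_2$ the two processes agree throughout, and $\chi(Z^l)=1$ for all $l<J$.

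Let $y=\mathsf c(\mathcal P^Jq)$, where $\mathcal Pf=\mathbb Ef_\delta$ acts on one copy. Put $q^{(1)}=q\otimes I_m$ and $q^{(2)}=q\otimes q$. The coupling gives, for $i=1,2$,
$$\mathbb E\,\mathsf c(q_{J\delta})^i=y^i+O(\beta),\qquad(\mathsf c\otimes\mathsf c)(\mathcal M^Jq^{(i)})=y^i+O(\beta).\tag{3.6}$$

**Step 3. The stopped quantum evolution.** Work in the Hilbert space of square-integrable functions of $Z$ and the active variables. Let $E_j$ be the orthogonal projection that integrates out $\omega_j$. Define, pointwise in $Z$,
$$E=\prod_{j\in N_2(Z)}E_j .$$
This is an orthogonal projection. It commutes with the $E_j$ and with multiplication by functions of $Z$. Set
$$\mathcal V=\mathcal BU(\delta)\mathcal B^*,\qquad\mathcal S=\mathcal V\chi E,\qquad\Psi_0=\mathcal B(\psi\otimes\psi),\qquad\Psi_l=\mathcal S^l\Psi_0 .$$
Both $\mathcal V$ and $\mathcal S$ are contractions. For admissible $f$, Lemma A.1(i) gives
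$$\mathcal V^*f\mathcal V=\Pi f_\delta\Pi+O(h^c).\tag{3.7}$$
The function $f_\delta(Z)$ depends only on the variables in $N_2(Z)$, while $E\Psi(Z)$ is independent of them. Therefore
$$\langle f_\delta\chi E\Psi,\chi E\Psi\rangle=\langle(\mathcal Mf)E\Psi,E\Psi\rangle.\tag{3.8}$$

Suppose now that $f$ is also scalar and nonnegative. Schur's test gives $\|[\Pi,\sqrt{f_\delta}]\|\le Ch^{1/4}(\operatorname{Lip}f_\delta)^{1/2}$. Hence $\Pi f_\delta\Pi\le f_\delta+O(h^c)$. Together with (3.7) and (3.8), this yields the **domination inequality**
$$\langle f\mathcal S\Psi,\mathcal S\Psi\rangle\le\langle(\mathcal Mf)\Psi,\Psi\rangle+O(h^c)\|\Psi\|^2.\tag{3.9}$$
It holds for every $\Psi$, however $\Psi$ depends on the active variables.

**Step 4. The cost of stopping.** We show that, for $l<J$,
$$\epsilon_l:=\|(1-\chi)\Psi_l\|+\|(1-E)\Psi_l\|\le C_J\beta^{1/2}+O(h^c).\tag{3.10}$$
By (3.9), (3.5) and Step 2,
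$$\|(1-\chi)\Psi_l\|^2\le(\mathsf c\otimes\mathsf c)(\mathcal M^l(1-\chi))+O(h^c)\le\beta+O(h^c).$$

For the second term, let $S_j=\{Z:j\in N_2(Z)\}$ and $g_j=(1-\operatorname{dist}(\cdot,S_j)/a)_+$. Then $1_{S_j}\le g_j\le1_{\{j\in N_3\}}$. Since the projections $E_j$ commute,
$$\|(1-E)\Psi_l\|^2\le\sum_j\|1_{S_j}(1-E_j)\Psi_l\|^2.\tag{3.11}$$
By Lemma A.1(ii), $\mathcal V1_{S_j^c}$ is independent of $\omega_j$ up to $O(h^\infty)$. On $S_j$ we have $E(1-E_j)=0$. These two facts give
$$(1-E_j)\mathcal S=\mathcal S(1-E_j)+(1-E_j)\mathcal S1_{S_j}+O(h^\infty).$$
Since $(1-E_j)\Psi_0=0$, iteration yields
$$(1-E_j)\Psi_l=\sum_{i<l}\mathcal S^{l-1-i}(1-E_j)\mathcal S1_{S_j}\Psi_i+O(h^\infty).$$

To estimate one term, apply (3.9) $l-1-i$ times, starting from $g_j$. The projection $1-E_j$ commutes with the resulting nonnegative weight, so it can be discarded. Apply (3.9) once more, bound $1_{S_j}$ by $g_j$, and apply (3.9) a further $i$ times. With (3.5) we obtain
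$$\|1_{S_j}\mathcal S^{l-1-i}(1-E_j)\mathcal S1_{S_j}\Psi_i\|^2\le(\mathsf c\otimes\mathsf c)\big(\mathcal M^i(g_j\mathcal M^{l-i}g_j)\big)+O(h^c).$$
There are $h^{-o(1)}$ active sites, so the errors can be summed over $j$. The sum of the main terms is at most
$$\mathbb E\big[\chi^2(Z^i)\,\#\big(N_3(Z^i)\cap N_3(Z^l)\big)\big]\le2n_2\,\mathbb P(\mathsf B_2),$$
by Step 2. With (3.11), this proves (3.10).

**Step 5. Conclusion.** Telescoping gives $\|\mathcal V^J\Psi_0-\Psi_J\|\le\sum_l\epsilon_l$. Since $\Pi\Psi_l=\Psi_l$, we also have $\|(1-\Pi)\chi E\Psi_l\|\le\epsilon_l$. Thus (3.7) and (3.8) give, for admissible matrix-valued $f$,
$$\langle f\Psi_{l+1},\Psi_{l+1}\rangle=\langle(\mathcal Mf)\Psi_l,\Psi_l\rangle+O(\epsilon_l\|f\|_\infty)+O(h^c).$$
Iterate this identity and use (3.5), (3.6) and (3.10). For $i=1,2$ we find
$$\mathbb E\,\langle q^{AW}U(J\delta)\psi,U(J\delta)\psi\rangle^i=\langle q^{(i)}\mathcal V^J\Psi_0,\mathcal V^J\Psi_0\rangle=y^i+O(\beta^{1/2})+o(1).$$
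The quantum and classical quantities are real, and both have mean square distance $O(\beta^{1/2})+o(1)$ from $y$. $\square$

### 3.4 Probability of the exceptional trajectories

Fix $\omega$. Let $\gamma(z)=\lim_{s\to\infty}s^{-1}\log\|d\phi^s(z)\|$ be the top Lyapunov exponent, and put $Y=\Omega\cap\{\gamma>0\}$. If $n=1$ then $Y$ is null (Appendix C) and Lemma 3.2(a) will suffice. In this subsection we assume $n\ge2$.

Up to a null set, $\Omega$ is partitioned by the invariant sets
$$Y_\theta=\Omega\cap\{\theta+\varepsilon\le\tfrac1{2\gamma}<\theta+2\varepsilon\}\quad(\theta<K),\qquad Y_K=\Omega\cap\{\tfrac1{2\gamma}\ge K+\varepsilon\}.$$
On $Y_\theta$ we have $\gamma<\mu$. Invariance of Lebesgue measure therefore gives
$$|Y_\theta\setminus F_\theta|\to0.\tag{3.12}$$

We now choose the active sites at random. Draw $\lceil n_1r^{1-d}/\ell\rceil$ *centres* independently and uniformly among the sites with $|rj|\le R$. Let $\mathcal A$ consist of the sites within sup distance $7$ of a centre. A given site belongs to $\mathcal A$ with probability at most $Cn_1r/\ell$. Let $\mathcal A_z$ be $\mathcal A$ with the sites within $(D+2)r$ of $\pi z_{[0,s_0]}$ removed.

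For $s_0+c_1\ell\le t\le K\ell$ put $\delta=(t-s_0)/J$. Using the active set $\mathcal A_z$, define
$$\beta_z=\iint(1_{\mathsf B_1}+n_21_{\mathsf B_2})(z'_{s_0},z''_{s_0})\,G_h(z'-z)G_h(z''-z)\,dz'dz''.$$

**Lemma 3.4.** *For every $\omega$ and every $\theta<K$,*
$$\limsup_{h\to0}\ \sup_t\ \mathbb E_{\rm centres}\int_{Y_\theta\cap F_\theta}\beta_z\,dz\le C\big|Y_\theta\cap\{|\pi X|<v\}\big|+C|Y_\theta|\Big(e^{-cvn_1}+\frac{n_1}{n_2}+n_1n_2\varepsilon\Big).$$
*The constants $C,c>0$ do not depend on $v,n_1,n_2,\varepsilon,\theta$.*

*Proof.* The marginal densities of $z'$ and $z''$ are bounded by $1_{Y_\theta}*G_h$, which tends to $1_{Y_\theta}$ in $L^1$. We may thus assume that $z',z''\in Y_\theta$, and that both lie within $h^{(1-\alpha)/2}$ of $z$.

Call $w\in Y$ *$v$-simple* if $|\pi X(w)|\ge v$ and
$$|\pi w_s-\pi w|>10Dr\quad\text{for }30Dr/v\le|s|\le K\ell+2 .$$
By Taylor's formula for small $s$ and Lemma C.2 for the other $s$, almost every $w\in Y$ with $|\pi X(w)|\ge v$ is $v$-simple for small $h$. So the non-simple part of $Y_\theta$ has measure $|Y_\theta\cap\{|\pi X|<v\}|+o(1)$.

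*Steering.* By invariance and Markov's inequality, we may discard initial points of measure at most $C|Y_\theta\cap\{|\pi X|<v\}|+o(1)$ and assume the following for each segment: its endpoint satisfies $|X|\ge v$, and at least half of the times in $[1,\delta-1]$ are $v$-simple.

Simple times with the same nearest site differ by at most $30Dr/v$. They therefore yield at least $cv\ell/r$ distinct nearest sites. If one of these is a centre, the segment is steerable. Indeed, simplicity and Lemma 3.2(c) show that none of the sites around that centre was removed from $\mathcal A$. The probability that none is a centre is at most $e^{-cvn_1}$.

*Crowding.* At most $C\ell/r$ sites are near a segment. The probability that more than $n_2$ of them are active is at most $Cn_1/n_2$.

*Returns of one particle.* Fix $v'>0$. Suppose a site is near one trajectory at times $s,s'$ in different segments. If $|s-s'|\le60Dr/v'$, it lies within $C_{v'}r$ of a junction between segments. There are $O_{v'}(1)$ such sites.

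Otherwise the trajectory is not $v'$-simple at any time within $cr$ of $s$. Each time accounts for boundedly many sites. So the number of these sites is at most $C/r$ times the total time spent at non-simple points.

Multiply by $Cn_1r/\ell$ and integrate over the initial point. The contribution to $\mathbb P(\mathsf B_2)$ is at most $Cn_1|Y_\theta\cap\{|\pi X|<v'\}|+o(1)$. It disappears as $v'\to0$, by Lemma C.1.

*Encounters of the two particles.* In the same way, the number of sites near both trajectories is at most
$$Cr^{-1}\big|\{s\in[s_0-1,t+1]:\operatorname{dist}(\pi z'_s,\pi z''_{[0,t]})\le10Dr\}\big|.$$
Times $s\le(\theta+3\varepsilon)\ell+1$ contribute at most $Cn_1\varepsilon|Y_\theta|+o(1)$ to the integral of $\mathbb P(\mathsf B_2)$. Later times contribute $o(1)$, by Lemma C.3. Adding the four contributions proves the lemma. $\square$

### 3.5 Proof of Proposition 3.1

Differentiating the propagator shows that, up to $O(h)$, $\Delta_z(t)$ is Lipschitz in $(h,t)$ with constant $O(h^{-3})$. It therefore suffices to consider $h\in\{i^{-1/3}:i\ge2\}$ and $t\in h^4\mathbb N$.

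For $z\in F_\theta$ and $t\le s_0+c_1\ell$ we have $\Delta_z(t)=o(1)$ uniformly. This follows from Lemma 3.2(a) when $t\le s_0$. Otherwise it follows from Lemma A.1(i) and Lemma 3.2(b) with $f=q_{t-s_0}$. In view of (3.12), this settles $Y_K$, and hence the case $n=1$.

For larger $t$, fix a finite union $\Sigma$ of dyadic cubes and put
$$I=\int_{\Sigma\cap F_\theta}|\Delta_z(t)|\,dz,\qquad\bar\beta=\int_{\Sigma\cap F_\theta}\beta_z\,dz .$$

**Conditional estimate.** Fix the centres and all variables outside $\mathcal A$, and let $\mathbb E_{\mathcal A}$ integrate the rest. Changing the variables in $\mathcal A_z$ does not change the trajectory of $z$ up to time $s_0$. Hence it changes neither $\mathcal A_z$ nor the event $z\in F_\theta$. So, conditionally on $\mathcal A_z$ and on the variables outside it, the variables in $\mathcal A_z$ remain independent with their original law.

On the event $z\in F_\theta$, apply Proposition 3.3 with $\psi=U(s_0)(\varphi_z\otimes u)$ and $\mathsf c=\mathsf c_{s_0}$, both computed with the variables in $\mathcal A_z$ set to zero. Lemma 3.2(b) gives (3.4). Lemma 3.2(c) shows that setting these variables to zero costs $o(1)$. Since $x^{1/4}\le\eta+\eta^{-3}x$, for every $\eta>0$ we obtain
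$$\mathbb E_{\mathcal A}I\le C\big(\eta|\Sigma|+\eta^{-3}\mathbb E_{\mathcal A}\bar\beta\big)+o(1),\tag{3.13}$$
where $C$ depends only on $J$ and $q$.

**Concentration.** Changing one variable $\omega_j$ changes $I$ and $\bar\beta$ by $O(\ell r^{d-1})$. For the classical quantities, the reason is that only trajectories meeting its bump are affected. By Liouville's theorem their initial points form a set of measure $O(\ell r^{d-1})$.

For the quantum quantity, cut $[0,t]$ into $O(\ell/r)$ intervals of length at most $r$. By Lemma A.1(ii), the difference of the two propagators on one interval is unchanged, up to $O(h^\infty)$, by right multiplication by $1_S^{AW}$, for a set $S$ with $|S|\le Cr^d$. The bound then follows from (A.1).

There are $O(r^{1-d})$ variables in $\mathcal A$, and $d\ge2$. The squares of these changes therefore sum to $O(\ell^2r)$. McDiarmid's inequality [McD] states that a function of independent variables with bounded differences $c_j$ deviates from its mean by more than $x$ with probability at most $2\exp(-2x^2/\sum c_j^2)$. Hence $I$ and $\bar\beta$ are within $r^{1/4}$ of their conditional means, outside an event of probability
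$$4\exp(-c\,r^{-1/2}\ell^{-2})=O(h^\infty).$$

By Markov's inequality and the Borel–Cantelli lemma, the following holds almost surely in $\omega$. For all small $h$ and all $t$ in our net, both deviations are at most $r^{1/4}$, except for a set of centres of probability at most $h$. The quantity $I$ does not depend on the centres. So (3.13) gives
$$I\le C\big(\eta|\Sigma|+\eta^{-3}\mathbb E_{\rm centres}\bar\beta\big)+o(1),\tag{3.14}$$
uniformly in $t$. Almost surely this holds for all $\Sigma$ and all rational values of $\eta,v,n_1,n_2,\varepsilon,\theta$ simultaneously.

**Choice of parameters.** Fix such an $\omega$, and let $0<\eta<1$. Choose successively $v$ small, $n_1$ large, $n_2$ large and $\varepsilon$ small, so that the bounds of Lemma 3.4 have sum at most $\eta^4$ over $\theta$. This is possible because $\sum_\theta|Y_\theta|\le|\Omega|$ and $\pi X\ne0$ almost everywhere on $Y$.

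Then choose sets $\Sigma_\theta$ with $\sum_\theta|\Sigma_\theta\triangle Y_\theta|\le\eta^4/(1+n_2)$. Summing (3.14) over $\theta$ and using (3.12), we get
$$\limsup_{h\to0}\sup_{0\le t\le K\ell}\int_\Omega|\Delta_z(t)|\,dz\le C\eta .$$
The constant is independent of $\eta$, which proves the proposition. $\square$

## 4. General case

We prove Theorem 2.2. Theorem 2.1 is the case $l=1$.

Fix $\nu$, and write $P=P_\nu$ and $N=H_0-\lambda_\nu$. Choose a real $f\in C_c^\infty((-E_0,E_0))$ equal to one near $p_\nu(\operatorname{supp}q)$. Choose $R$ as in Section 3.1, with $\lambda=\lambda_\nu$; we may take $E_0$ and $R$ to be integers. Put
$$\widetilde H=\chi_R(p_\nu I_m+hL_\nu),\qquad\Theta_0=f(p_\nu)P .$$
The Hamiltonian $\widetilde H$ has the form studied in Section 3.

We seek a compactly supported $\Theta_1$ such that $\Theta=(\Theta_0+h\Theta_1)^w$ satisfies
$$H_\omega^w\Theta=\Theta\widetilde H^w+O(h^2).\tag{4.1}$$
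The principal symbols agree. Writing $f$ for $f(p_\nu)$, the equation at order $h$ is
$$N\Theta_1+\tfrac1{2i}\big(2f\{p_\nu,P\}+f\{N,P\}+f'\{N,p_\nu\}P\big)+fH_1P-fPL_\nu=0 .$$
By (A1), $N$ is smoothly invertible on the range of $1-P$. So the equation is solvable if the terms other than $N\Theta_1$ are annihilated by left multiplication by $P$.

Differentiating $PN=NP=0$ and $P^2=P$ gives
$$P(dN)P=0,\qquad P(dP)P=0,\qquad P\{N,P\}=P\{P,H_0\}P .$$
With these identities the solvability condition follows from the definition of $L_\nu$. This proves (4.1).

By Duhamel's formula, $e^{itH_\omega^w/h}\Theta=\Theta e^{it\widetilde H^w/h}+O(h|t|)$. Restoring the index $\nu$, we also have $q^w=\sum_\nu\Theta_\nu(P_\nu qP_\nu)^{AW}\Theta_\nu^*+O(h)$. Hence
$$Q(t)=\sum_\nu\Theta_\nu\widetilde Q_\nu(t)\Theta_\nu^*+O(h(1+|t|)),$$
where $\widetilde Q_\nu(t)$ is the evolution of $(P_\nu qP_\nu)^{AW}$ under $\widetilde H_\nu$. Moreover, $\Theta_\nu^*(\varphi_z\otimes u)=\varphi_z\otimes\Theta_{\nu,0}(z)u+O(h^{1/2})$. Proposition 3.1 and polarization now give, in $L^1(\mathcal K)$ and uniformly for $|t|\le K\ell$,
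$$\mathrm{Wick}(Q(t))=\sum_\nu\Theta_{\nu,0}\big((P_\nu qP_\nu)_t*G_h\big)\Theta_{\nu,0}+o(1).$$

The factors $\Theta_{\nu,0}$ can be moved inside the convolution at a cost $O(h^{1/2})$. Since $\{p_\nu,P_\nu\}+i[L_\nu,P_\nu]=0$, the classical evolution preserves the $\nu$-th block. It also preserves $p_\nu$. So these factors act as the identity on $(P_\nu qP_\nu)_t$, and (2.3) follows. $\square$

For Corollary 2.3, replace $f^w$ by $f^{AW}=f^w+O(h)$. Then use $\|q^w\|_{\rm tr}=O(h^{-n})$ and the identity $(2\pi h)^n\operatorname{Tr}(Af^{AW})=\int\operatorname{tr}(\mathrm{Wick}(A)f)\,dz$. $\square$

## Appendix A. Review of semiclassical calculus

The Bargmann transform $\mathcal B\psi(z)=(2\pi h)^{-n/2}\langle\psi,\varphi_z\rangle\in\mathbb C^m$ is an isometry. The projector $\Pi=\mathcal B\mathcal B^*$ has a kernel of modulus $(2\pi h)^{-n}e^{-|z-z'|^2/4h}$. We set $f^{AW}=\mathcal B^*f\mathcal B=(f*G_h)^w$. Then $\|f^{AW}\|\le\|f\|_\infty$, and
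$$\|1_S^{AW}\|_{\rm tr}=m(2\pi h)^{-n}|S|,\qquad\int\|\mathrm{Wick}(A)\|\,dz\le Ch^n\|A\|_{\rm tr}.\tag{A.1}$$
We use the standard symbolic calculus in the classes $S_\rho$, $\rho<1/2$ [Z, Chapter 4].

**Lemma A.1.** *In the setting of Section 3.1 there is $c_0>0$ such that the following hold uniformly in $\omega$. In (i) and (ii), $0<\kappa\le1/4$ and $0\le s\le c_0\kappa\ell$, so that $e^{\Gamma s}\le h^{-\kappa/4}$.*

*(i) $\|U(-s)f^{AW}U(s)-(f_s)^{AW}\|\le Ch^{1/2-\kappa}\|f\|_{\rm Lip}$.*

*(ii) Suppose that the symbols for $\omega$ and $\omega'$ agree outside a set $S$. Suppose also that the trajectories from a set $F$ stay at distance at least $h^{1/50}$ from $S$ up to time $s$. Then $\|(U_\omega(s)-U_{\omega'}(s))\mathcal B^*1_F\|=O(h^\infty)$.*

*(iii) For $0\le s\le\ell/(50\Gamma)$, $|\mathsf q_s(f)-\mathsf c_s(f)|\le C\big(h^{1/2}\operatorname{Lip}f+h^{1/4}\|f\|_\infty\big)$.*

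*Statements (i) and (ii) also hold for two copies of the system.*

*Proof.* (i) Normalize $\|f\|_{\rm Lip}=1$, and let $g$ be the mollification of $f$ at scale $\rho=h^{1/2-\kappa}$. Then $\|f-g\|_\infty\le C\rho$. By (3.1),
$$|\partial^\alpha g_s|\le C_\alpha\rho\,(e^{\Gamma s}/\rho)^{|\alpha|},\qquad\alpha\ne0 .$$
Since $\partial_sg_s=\{p,g_s\}+i[L,g_s]$, the symbolic calculus shows that both
$$g_s^{AW}-g_s^w\qquad\text{and}\qquad\tfrac ih[(p+hL)^w,g_s^w]-(\partial_sg_s)^w$$
have norm $O(he^{2\Gamma s}/\rho)=O(h^{1/2+\kappa/2})$. Integration in $s$ gives (i).

(ii) Let $w$ be the difference of the two symbols. By Duhamel's formula it suffices to bound $U(-s')w^wU(s')\mathcal B^*1_F$ for $s'\le s$.

We use the long-time Egorov theorem [As, Theorem 2.2 and Proposition 3.2]. It expands $U(-s')w^wU(s')$ as $\sum_{j\le N}h^jw_j^w$, with remainder $O(h^{N+1}e^{(4N+C)\Gamma s'})$. The symbols $w_j$ are supported in $\phi^{-s'}(\overline S)$ and satisfy $|\partial^\alpha w_j|\le Ce^{(2|\alpha|+4j)\Gamma s'}$. The constants depend on finitely many seminorms, so they are uniform in $\omega$. The supports lie at distance at least $h^{1/10}$ from $F$, and pseudolocality in $S_{1/8}$ gives (ii).

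(iii) Let $g^s$ be the evolution of $\varphi_z$ under the second-order Taylor polynomial of $p$ at $z_s$. Its Wigner function is the image of $G_h(\cdot-z)$ under the affine approximation of $\phi^s$ at $z$. Apply Duhamel's formula to the cubic Taylor remainder of $p$ and the linear remainder of $L$, as in [CR, BG2]. This gives
$$\|U(s)(\varphi_z\otimes u)-g^s\otimes T^s(z)u\|\le Ch^{1/2}e^{3\Gamma s}\le Ch^{1/4}.$$
The affine approximation differs from $\phi^s(w)$ by $O(e^{2\Gamma s}|w-z|^2)$, and $T^s(w)-T^s(z)=O(e^{\Gamma s}|w-z|)$. Finally, $\|f*G_h-f\|_\infty\le Ch^{1/2}\operatorname{Lip}f$. These estimates imply (iii). $\square$

## Appendix B. Steering a trajectory

**Lemma B.1.** *Let $z_{[0,\delta]}$ be steerable, and let $h$ be small. For each unit vector $e$ there is a direction $\mathbf u=(u_j)_{|j-j_*|_\infty\le7}$ in the active variables such that $|\mathbf u|\le CM/a$ and $|(\partial_e-\partial_{\mathbf u})\phi^\delta(z)|\le C$. The constant may depend on $v$.*

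*Proof.* Put $w=\sum u_jb_{k,j}$, and let $X_w$ be the Hamiltonian field of $w\circ\pi$. Variation of constants gives
$$\partial_{\mathbf u}\phi^\delta=a\,d\phi^{\delta-s_*}\,\mathcal R\mathbf u,\qquad\mathcal R\mathbf u=\int_0^\delta d\phi^{s_*-s}X_w(z_s)\,ds .$$
For a tangent vector $\mathsf y$ at $z_{s_*}$, let $\eta(s)=\pi\,d\phi^{s-s_*}\mathsf y$. The symplectic product of $\mathcal R\mathbf u$ with $\mathsf y$ is, up to sign,
$$I_{\mathbf u}(\mathsf y)=\int dw(\pi z_s)\,\eta(s)\,ds .$$
Only times with $|s-s_*|\le30Dr/v$ contribute, and $I_{\mathbf u}(X)=0$. We claim that
$$\sup_{|\mathbf u|\le1}|I_{\mathbf u}(\mathsf y)|\ge cr\operatorname{dist}(\mathsf y,\mathbb RX).\tag{B.1}$$

Let $\mathsf v=\pi X(z_{s_*})$, and choose $i$ with $|\mathsf v_i|$ maximal. After subtracting a multiple of $X$ we may assume $\eta_i(s_*)=0$. Put $\eta^0=\eta(s_*)$ and $\eta^1=r\dot\eta(s_*)$. In both cases (P) and (S) we have $r|\mathsf y|\le C(|\eta^0|+|\eta^1|)$.

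Rescale by $\hat w(y)=w(rj_*+ry)$ and $y^0=\pi z_{s_*}/r-j_*$. Taylor's formula gives
$$I_{\mathbf u}(\mathsf y)=\int_{\mathbb R}d\hat w(y^0+\tau\mathsf v)(\eta^0+\tau\eta^1)\,d\tau+O\big(r(|\eta^0|+|\eta^1|)\big).$$
Suppose the integral vanishes for every $\mathbf u$. By (2.1), near the line $y^0+\mathbb R\mathsf v$ we can take $\hat w=b(y_i-l)$ or $\hat w=b(y_i-l)y_{i'}$, for $l\in\{0,1\}$ and $i'\ne i$.

The first choice gives $\eta^1_i=0$. The second then gives $\eta^0_{i'}+\tau_l\eta^1_{i'}=0$, where $\tau_l=(l-y^0_i)/\mathsf v_i$. Since $\tau_0\ne\tau_1$, we get $\eta^0=\eta^1=0$. Compactness in $(y^0,\mathsf v)$ makes this injectivity uniform, which proves (B.1).

By duality, $\mathcal R$ maps onto $\ker dp(z_{s_*})$, with a right inverse of norm $O(1/r)$. Write $\partial_e\phi^\delta=e_1+e_2$, with $e_1$ parallel to $\nabla p(z_\delta)$ and $dp(e_2)=0$. Conservation of energy and $|X(z_\delta)|\ge v$ give $|e_1|\le C/v$. We can solve $\partial_{\mathbf u}\phi^\delta=e_2$ with $|\mathbf u|\le Ce^{2\Gamma\delta}/(ar)\le CM/a$. $\square$

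## Appendix C. Recurrence of unstable trajectories

Fix $\omega$. The field $X$ is compactly supported, so we may regard $\phi^s$ as a smooth volume-preserving flow on a torus. Almost everywhere on $\{dp=0\}$ we have $d^2p=0$, and hence $\gamma=0$. So almost every point of $Y$ is recurrent and non-stationary. At such a point $X$ has exponent zero. Exponents come in opposite pairs, so $Y$ is null if $n=1$. Assume from now on that $n\ge2$.

We use the following form of Pesin theory, applied to the time-one map; see [BP, Chapters 8 and 9] and [LY].

*There is a measurable partition $\zeta$ of $Y$, with conditional measures $m_A$ of Lebesgue measure, such that for almost every $z$:*

- *the atom $A=\zeta(z)$ lies in a compact piece of the fastest unstable manifold of $z$, which is a smooth submanifold of positive dimension;*
- *$m_A$ is absolutely continuous with respect to the volume of this manifold;*
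- *on that compact piece, $\phi^{-s}$ contracts distances and tangent vectors by $e^{-(\gamma(z)-o(1))s}$ as $s\to\infty$.*

We may refine $\zeta$ by the finitely many sets $Y_\theta$.

**Lemma C.1.** *We have $\pi X\ne0$ almost everywhere on $Y$. For almost every atom $A$ and every $\eta>0$, one can remove a subset of $A\times[0,1]$ of $m_A\otimes du$-measure at most $\eta$, so that on the rest*
$$(m_A\otimes du)\{(w,u):\operatorname{dist}(\pi w_u,\mathcal C)\le\rho\}\le C_{A,\eta}\,\rho\,(1+\operatorname{length}\mathcal C)$$
*for every curve $\mathcal C\subset\mathbb R^d$ and every $0<\rho\le1$.*

*Proof.* In case (S), the zeros of $\pi X=\pm\xi$ along a non-stationary orbit are isolated. This gives the first assertion, which is immediate in case (P).

Let $\mathsf y\ne0$ be tangent to the unstable manifold at $w$. Then $dp(\mathsf y)=0$. Also $\mathsf y\notin\mathbb RX$, because recurrence prevents $X$ from contracting to zero in the past. We claim that $\pi\,d\phi^u\mathsf y$ and $\pi X(w_u)$ are linearly independent for almost every $u$. This is clear in case (P).

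In case (S), suppose they are dependent on a set of times of positive measure. Choose an accumulation point of this set at which $\xi\ne0$. Write $d\phi^u\mathsf y=(\delta x,\delta\xi)$, and subtract a multiple of $X$ so that $\delta x=0$ at that time. Differentiating $\delta x\wedge\xi$ gives $\delta\xi\wedge\xi=0$. The equation $dp(\mathsf y)=0$ gives $\xi\cdot\delta\xi=0$. Hence $\delta\xi=0$, which contradicts $\mathsf y\notin\mathbb RX$.

Thus $(w,u)\mapsto\pi w_u$ has rank at least two almost everywhere. Restrict to a compact set on which this holds and the density of $m_A$ is bounded. There, preimages of balls of radius $2\rho$ have measure $O(\rho^2)$. Covering the $\rho$-neighbourhood of $\mathcal C$ by such balls proves the estimate. $\square$

**Lemma C.2.** *For almost every $z\in Y$ we have $\pi z_s\ne\pi z$ for all $s\ne0$, and $|\pi z_s-\pi z|\ge s^{-2}$ for all large $|s|$.*

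*Proof.* Fix a typical atom $A$ and a point $z\in A$. Let $(w,u)\in A\times[0,1]$, and suppose that $|\pi w_{u-s}-\pi w_u|\le i^{-2}$ for some $s\in[i,i+1]$. Backward contraction then places $\pi w_u$ within $Ci^{-2}$ of the fixed curve $\pi z_{[-i-1,-i+1]}$. By Lemma C.1 and the Borel–Cantelli lemma, for almost every $(w,u)$ this occurs for only finitely many $i$.

Invariance of Lebesgue measure gives the second assertion for $s\to-\infty$. The reversed flow has the same top exponent, which gives it for $s\to+\infty$. In particular, almost no orbit in $Y$ is periodic. This finishes case (P).

In case (S), almost no orbit meets $\{\xi=0\}$, since this set has codimension $n\ge2$. At a double point $x_u=x_{u'}$, conservation of energy gives $|\xi_u|=|\xi_{u'}|$. If $\xi_{u'}=\xi_u$, the orbit is periodic. If $\xi_{u'}=-\xi_u$, reversibility forces $\xi=0$ at time $(u+u')/2$. So on almost every orbit the two tangents at each double point are independent. The pairs $(u,u')$ are then isolated, and hence countable. Fubini's theorem along the flow gives the first assertion. $\square$

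**Lemma C.3.** *Let $\theta<K$. Give $(z',z'',u)\in Y_\theta\times\mathbb R^{2n}\times[0,1]$ the measure $G_{2h}(z'-z'')\,dz'dz''du$. The measure of*
$$\{\operatorname{dist}(\pi z'_{s+u},\pi z''_{[0,K\ell]})\le10Dr\}$$
*tends to zero, uniformly over integers $s\ge(\theta+3\varepsilon)\ell$.*

Since $G_h*G_h=G_{2h}$, this measure dominates the law of $(z',z'')$ used in Lemma 3.4.

*Proof.* Replace $G_{2h}(\cdot-z'')$ by its conditional expectation with respect to the partition $\phi^{-s}\zeta$. By invariance, the total variation error is at most
$$\int_{Y_\theta}\min\big(2,\ Ch^{-1/2}\operatorname{diam}\phi^{-s}\zeta(w)\big)\,dw .$$
On $Y_\theta$ we have $\gamma>1/(2\theta+4\varepsilon)$. So for almost every $w$ the diameter is $o(h^{1/2})$, uniformly in the stated range of $s$. The error tends to zero by dominated convergence.

After this replacement, conditionally on $z''$ and on the atom $A$ containing $z'_s$, the point $z'_s$ has law $m_A$. The marginal law of $A$ does not depend on $h$ or $s$. The curve $\pi z''_{[0,K\ell]}$ has length $O(\ell)$, and $r\ell\to0$. Lemma C.1 and dominated convergence conclude the proof. $\square$
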